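\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{non}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Prism}{\mathbbl{\Delta}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Nyg}{\mathcal{N}}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\hRees}{\widehat{\mathcal{R}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
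\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\ssyn}{{\mathrm{syn},\square}}
\newcommand{\FG}{\text{\rm F-Gauge}^{\square}_{\Prism}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the six-functor formalism for syntomic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We give a short proof of Kipp's theorem that solid prismatic F-gauges carry six
operations and satisfy Poincar\'e duality. The proof also removes the finite
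presentation hypothesis on proper morphisms.

\tableofcontents

\section*{Introduction}

Poincar\'e duality for a morphism which is not proper requires cohomology with compact
supports, and the natural home for this is a six-functor formalism \cite{HM,Sch6}. For
the syntomic cohomology of $p$-adic formal schemes \cite{BMS,BL}, such a formalism was
found by Kipp \cite{Kip}. He turns the syntomification of Bhatt--Lurie and Drinfeld into
an analytic stack $X^{\ssyn}$ in the sense of Clausen--Scholze, and considers its
category of quasi-coherent sheaves
$$\FG(X):=\D(X^{\ssyn}).$$
The purpose of this text is to reprove his main theorem, for the same stacks, by a
shorter route.

\begin{thmA}[Kipp; see Section \ref{sec:main}]
The assignment $X\mapsto\FG(X)$ extends to a six-functor formalism on derived $p$-adic
formal schemes with the following properties.
\begin{itemize}
\item[(A)] Every morphism locally of finite type is $!$-able.
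\item[(B)] Every \'etale morphism is cohomologically \'etale.
\item[(C)] Every separated, universally closed morphism of finite type is weakly
cohomologically proper. This includes all finite composites of closed immersions and
finitely presented proper morphisms.
\item[(D)] Under $(-)^{\ssyn}$, \'etale covers go to \'etale covers and Zariski covers go
to open covers. Both $\FG(-)^*$ and $\FG(-)^!$ satisfy \'etale descent.
\item[(E)] For $f\colon\PP^1_X\to X$, the object $\Oh(-1):=\cof(\Oh\to f_*\Oh)$ is
invertible, with inverse the shifted Breuil--Kisin twist $\Oh(1)\simeq\Oh\{1\}[2]$.
\item[(F)] A smooth morphism $f$ of relative dimension $d$ is cohomologically smooth, and
$$f^!\Oh\simeq\Oh(d)\simeq\Oh\{d\}[2d].$$
\item[(G)] There are identifications, natural in $X$,
$$\FG(X)^{\mathrm{dual}}\simeq\Perf(X^{\syn}),\qquad
\Hom(\Oh,\Oh\{n\})\simeq R\Gamma_{\syn}(X,\Z_p(n)).$$
\end{itemize}
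\end{thmA}

By adjunction, (F) gives the duality $f_*\Oh\simeq(f_!\Oh\{d\}[2d])^\vee$ for every smooth
$f$.

The long parts of \cite{Kip} are the proofs of (C) and (F). The first attaches
topological spaces to formal stacks in a new topology, stratifies the filtered
prismatization, and studies the Hodge and Hodge--Tate strata as gerbes. The second uses
Tang's cycle classes in all codimensions, their compatibility with composition, the
cohomology of $B\Gm$ and a realization of motivic spectra. We need none of this.

For (C), we observe that on reduced rings the Nygaard filtration carries almost no
information. If $S$ is semiperfectoid and $S_0=(\pi_0S/p)_{\mathrm{red}}$, then the
completed Rees algebra of the Nygaard filtration, modulo its topologically nilpotent
elements, is
$$S_0[u,t]/(ut).$$
The solid structure only depends on this quotient. Thus (C) follows from the valuative
criterion for the reduced special fibre, together with one descendability statement for
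the affine line.

For (F), we prove the following variant of \cite[Theorem C]{Kip}.

\begin{thmB}[see \ref{thm:duality}]
Consider a six-functor formalism on $p$-adic formal schemes such that:
\begin{itemize}
\item it satisfies Zariski descent and the analogues of \textup{(A), (B)} and
\textup{(C)};
\item it has first Chern classes for which the projective bundle formula holds;
\item it satisfies excision for the blow-up of the origin in $\A^2$.
\end{itemize}
Then a smooth morphism of relative dimension $d$ is cohomologically smooth, with
dualizing sheaf $\one(d)$.
\end{thmB}

The point is that one never needs a \emph{theory} of cycle classes. It is enough to know
that the Chern class of a divisor $i$ admits some factorization through $i_*\one$. The
global isomorphisms are built from traces alone, and the factorizations only serve to
check locally that they are isomorphisms.

Several ideas are borrowed. From \cite{Kip} we take the definition of $X^{\ssyn}$, the
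comparison with a second stack carrying a minimal solid structure, and the treatment of
\'etale maps. Our descendability argument adapts the one given there over a perfectoid
base. The proof of smoothness of $\PP^1$ from a class on the diagonal is Zavyalov's
\cite{Zav}, and Lemma \ref{lem:divisor} is a stripped-down form of Tang's construction
\cite{Tan} in codimension one. Computing a dualizing sheaf by deformation to the normal
cone goes back to Clausen--Scholze \cite{CS} and Zavyalov, and replacing
$\A^1$-homotopies by $\PP^1$-homotopies to Annala--Hoyois--Iwasa \cite{AHI}. The use of
the valuative criterion is modelled on the case of schemes \cite[Lecture IX]{Cond}; see
\cite[Lemma B.5]{Mon} for rigid spaces. No result of \cite{Kip} or \cite{Tan} is assumed.
In related work, Zhang \cite{Zha} constructs six functors on motivic spectra and compares
them with Kipp's, and Hauck \cite{Hau} proves Poincar\'e duality for a rational analytic
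syntomification.

\subsection*{Organization of the text}
Section \ref{sec:duality} proves Theorem B. Section \ref{sec:adic} collects what we use
about analytic stacks. Section \ref{sec:charts} constructs $X^{\ssyn}$ and proves the
valuative criterion for it. Section \ref{sec:main} deduces Theorem A.

\subsection*{Notations and conventions}
\begin{itemize}
\item Categories are $\infty$-categories, and epimorphisms are effective. Rings are
animated, and tensor products, completions and zero loci are derived. A \emph{formal
scheme} is a derived $p$-adic formal scheme.
\item A morphism is \emph{locally of finite type} if it is locally a closed immersion
into an affine space. It is \emph{proper} if it is of finite type, separated and
universally closed.
\item The shift $[1]$ is the suspension, so a first Chern class is a map
$\Oh\to\Oh\{1\}[2]$. This shift is written $[-2]$ in \cite{Kip}.
\item As in \cite{Kip}, we suppress cut-off cardinals. So we treat analytic stacks as a
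topos and semiperfectoid rings as a small category.
\end{itemize}

\section{Smoothness from the projective line}\label{sec:duality}

\subsection{Recollections on suave and prim maps}

\begin{non}
Let $\D$ be a six-functor formalism with stable presentable values \cite{HM}. A $!$-able
map $f\colon X\to S$ is \emph{suave} or \emph{prim} if $\one_X$ is $f$-suave or $f$-prim.
Put $\omega_f=f^!\one$ and $\delta_f=p_{2*}\Delta_{f!}\one$. We call $f$
\begin{itemize}
\item \emph{cohomologically smooth} if it is suave and $\omega_f$ is invertible;
\item \emph{cohomologically \'etale} if it is truncated, and it and its iterated diagonals
are suave;
\item \emph{weakly cohomologically proper} if $f$ and $\Delta_f$ are prim and
$\delta_{\Delta_f}\simeq\one$.
\end{itemize}
\end{non}

\begin{non}\label{descendable}
A commutative algebra $A$ in a stable symmetric monoidal category is \emph{descendable}
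if $\one$ lies in the thick subcategory generated by the $A$-modules. Equivalently, some
tensor power of $\fib(\one\to A)\to\one$ is null. Descendable algebras are stable under
tensor products and exact symmetric monoidal functors. The Tot-tower of the \v{C}ech
nerve of such an algebra is pro-constant with value $\one$ \cite[\S3]{Mat}.
\end{non}

\begin{non}\label{formal}
We use the following general facts. For (a)--(c) see \cite[\S\S4.5--4.7]{HM}, in
particular 4.7.1, 4.7.4 and 4.7.5. For (d) see \cite[Lecture V]{Sch6} and \cite[\S3]{Zav}.
\begin{itemize}
\item[(a)] Being suave, prim or cohomologically smooth is stable under composition and
base change, and local on the target. Being suave or cohomologically smooth can be checked
on an open cover of the source. If $f$ is suave, then $f^!\simeq\omega_f\otimes f^*$, the
object $\omega_f$ commutes with base change, and $f^*$ commutes with upper-$!$ functors in
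cartesian squares. If $f$ is cohomologically \'etale, then $\omega_f\simeq\one$.
\item[(b)] If $f$ is prim, then $f_*$ satisfies base change and the projection formula,
and $f_*\simeq f_!(\delta_f\otimes-)$ compatibly with both. If $f$ is weakly
cohomologically proper, then $\delta_f\simeq p_{2*}\Delta_{f*}\one=\one$, so we may
identify $f_!$ with $f_*$.
\item[(c)] A jointly conservative family of suave maps is a universal $\D^*$- and
$\D^!$-cover. So is a prim map $g$ for which $g_*\one$ is descendable. For such a $g$, a
$!$-able map $f$ is prim as soon as $fg$ is.
\item[(d)] Let $L\in\D(S)$ be invertible, and consider maps
$\alpha\colon\Delta_{f!}\one\to L|_{X\times_SX}$ and $\beta\colon f_!f^*L\to\one$. Suppose
that for $k=1,2$ the composite
$$\one=p_{k!}\Delta_{f!}\one\xrightarrow{\ \alpha\ }p_{k!}(L|_{X\times_SX})
=f^*f_!f^*L\xrightarrow{\ \beta\ }\one$$
is an isomorphism. Then $f$ is cohomologically smooth and $\omega_f\simeq f^*L$.
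\end{itemize}
\end{non}

\subsection{Chern classes of divisors}

\begin{non}\label{hypotheses}
For the rest of Section \ref{sec:duality}, let $\D$ be a six-functor formalism on formal
schemes which satisfies the following.
\begin{itemize}
\item[(H1)] $\D^*$ is a Zariski sheaf. Maps locally of finite type are $!$-able, \'etale
maps are cohomologically \'etale, and proper maps are weakly cohomologically proper.
\item[(H2)] We are given an invertible object $\one(1)\in\D(\Spf\Z_p)$ and natural
homomorphisms $c_1\colon\Pic(X)\to\pi_0\Hom(\one_X,\one_X(1))$. For
$\pi\colon\PP^d\to\Spf\Z_p$ and $h=c_1(\Oh_{\PP^d}(1))$, the map
$$(1,h,\dots,h^d)\colon\bigoplus_{i=0}^d\one(-i)\to\pi_*\one$$
is an isomorphism.
\item[(H3)] The pushforwards of $\one$ from the four corners of the blow-up square of
$\{0\}\subset\A^2$ form a cartesian square in $\D(\A^2)$.
\end{itemize}
By base change and Zariski descent, the formula in (H2) holds for every projective bundle
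$\pi$ of relative dimension $d$. We write $\tr\colon\pi_*\one\to\one(-d)$ for the
projection to the last summand.
\end{non}

\begin{lem}\label{lem:divisor}
Let $i\colon Z\to X$ be the zero locus of a section $s$ of a line bundle $L$. Then
$c_1(L)\colon\one\to\one(1)$ factors through the unit $\one\to i_*\one$.
\end{lem}

\begin{proof}
Let $\iota\colon I\to\one$ be the fibre of the unit. We must show that
$c_1(L)\circ\iota=0$.

Let $z$ be the section of $\Oh_{\PP^1}(1)$ vanishing at $0$, and let $Q\to\PP^1_X$ be the
blow-up of $Z\times\{0\}$. That is, $Q$ classifies a line subbundle
$\ell\subset L\oplus\Oh_{\PP^1}(1)$ together with a lift of $(s,z)$ to a section of
$\ell$. The exceptional divisor $E$ is the zero locus of this lift. Locally on $\PP^1_X$,
the blow-up square is a base change of the one in (H3). Hence, writing
$\pi\colon\PP^1_X\to X$, $\rho\colon Q\to X$ and $q\colon E\to Z$ for the projections, the
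square
\[\begin{tikzcd}
\pi_*\one\ar[r]\ar[d]&\rho_*\one\ar[d]\\
i_*\one\ar[r]&i_*q_*\one
\end{tikzcd}\]
is cartesian. View $c_1(\ell)$ as a map $c\colon\one\to\rho_*\one(1)$. Its image in
$i_*q_*\one(1)$ factors through $i_*\one$ by adjunction, and so vanishes on $I$. Therefore
$c\circ\iota$ lifts to $\pi_*\one(1)$.

The sections $0$ and $\infty$ of $\pi$ lift to sections $\sigma_0$ and $\sigma_\infty$ of
$\rho$. Over $0$ we take $\ell=L$, and over $\infty$ we take the trivial subbundle spanned
by $(s,z)$. Restriction to $0$ and restriction to $\infty$ agree on
$\pi_*\one=\one\oplus\one(-1)$, as both are the first projection. It follows that
\[c_1(L)\circ\iota=c_1(\sigma_0^*\ell)\circ\iota
=c_1(\sigma_\infty^*\ell)\circ\iota=0.\qedhere\]
\end{proof}

\begin{prop}\label{prop:smooth}
Smooth morphisms are cohomologically smooth, and $\omega_{\A^d_S/S}\simeq\one(d)$.
\end{prop}

\begin{proof}
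The diagonal $\Delta$ of $\PP^1$ is the zero locus of a section of $\Oh(1,1)$. By Lemma
\ref{lem:divisor}, the class $h_1+h_2$ of this line bundle factors through a map
$\alpha\colon\Delta_*\one\to\one(1)$. Take $\beta=\tr$. The two composites in
\ref{formal}(d) are then the coefficients of $h_2$ and of $h_1$ in $h_1+h_2$, and both
equal $1$. So $\PP^1\to\Spf\Z_p$ is cohomologically smooth with dualizing sheaf $\one(1)$.
A smooth morphism is locally \'etale over an affine space, so we conclude by
\ref{formal}(a).
\end{proof}

\subsection{The dualizing sheaf}

\begin{thm}\label{thm:duality}
For a smooth morphism $f\colon X\to S$ of relative dimension $d$, there is a canonical
isomorphism $\omega_f\simeq\one(d)$.
\end{thm}

We need two lemmas. In both, $s^!$ denotes the right adjoint of $s_*\simeq s_!$ for a
closed immersion $s$.

\begin{lem}\label{lem:thom}
Let $V\to S$ be a vector bundle of rank $d$, with projective completion
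$\pi\colon P\to S$ and zero section $s\colon S\to P$. Then
$$\theta\colon s^!\one=\pi_*s_*s^!\one\longrightarrow\pi_*\one
\xrightarrow{\ \tr\ }\one(-d)$$
is an isomorphism. Consequently $s^*\omega_{V/S}\simeq\one(d)$.
\end{lem}

\begin{proof}
As $\omega_\pi$ is invertible, we have
$s^!\one\otimes s^*\omega_\pi\simeq s^!\pi^!\one=\one$. So the second claim follows from
the first. The first is local on $S$, so let $P=\PP^d_S$. By the same formula and
Proposition \ref{prop:smooth}, $s^!\one$ is then abstractly isomorphic to $\one(-d)$.
Since $\pi_0\Hom(\one,\one)$ is commutative, it suffices to find a right inverse of
$\theta$.

The section $s$ is the intersection of $d$ hyperplanes $i_1,\dots,i_d$. Thus
$s_*\one=\bigotimes_k i_{k*}\one$ by base change and the projection formula. Tensoring $d$
factorizations from Lemma \ref{lem:divisor}, we see that $h^d\colon\one\to\one(d)$ factors
through a map $s_*\one\to\one(d)$. Its adjoint $\gamma\colon\one(-d)\to s^!\one$ satisfies
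$\theta\gamma=\tr(h^d)=1$.
\end{proof}

\begin{lem}\label{lem:rigid}
Suppose $L\in\D(\PP^1_S)$ is isomorphic to $\one(d)$ locally on $S$. Then its restrictions
to the sections $0$ and $1$ are canonically isomorphic.
\end{lem}

\begin{proof}
Put $L'=\cof(\infty_*\infty^!L\to L)$, and let $a$ be the section $0$ or $1$ of
$\pi\colon\PP^1_S\to S$. Base change gives $a^*\infty_*=0$, so we have a map
$$\pi_*L'\to a^*L'\simeq a^*L.$$
It suffices to show that it is an isomorphism. This is local on $S$, so after twisting we
may take $L=\one$. By Lemma \ref{lem:thom}, the second component of
$\infty^!\one\to\pi_*\one=\one\oplus\one(-1)$ is an isomorphism. Hence the first summand
maps isomorphically to the cofibre $\pi_*L'$. It also maps isomorphically to $a^*\one$.
\end{proof}

\begin{proof}[Proof of \ref{thm:duality}]
Let $Y\subset X\times_SX$ be an open subset in which the diagonal is closed. Then $Y\to X$
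is smooth, the diagonal is a section $s$, and $\omega_f=s^*\omega_{Y/X}$ by base change.

Let $\mathcal Y\to\PP^1_X$ be the deformation to the normal bundle. This is the blow-up of
$Y\times\PP^1$ in $s(X)\times\{0\}$, with the strict transform of $Y\times\{0\}$ removed
(\cite[\S4.1]{KR}, applied modulo each $p^n$). It is smooth and has a section $\sigma$. Its
fibre over $1$ is $(Y,s)$, and its fibre over $0$ is the normal bundle with its zero
section. The construction commutes with restriction on $X$ and preserves pointed \'etale
maps. It sends $(\A^d_X,0)$ to a vector bundle over $\PP^1_X$ with its zero section.

Put $L=\sigma^*\omega_{\mathcal Y/\PP^1_X}$. Locally on $X$, a neighbourhood of $s$ has a
pointed \'etale map to $(\A^d_X,0)$. So $L\simeq\one(d)$ locally on $X$, by Lemma
\ref{lem:thom} over the base $\PP^1_X$. Lemmas \ref{lem:rigid} and \ref{lem:thom} now give
\[\omega_f\simeq L|_1\simeq L|_0\simeq\one(d).\qedhere\]
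\end{proof}

\section{Adic rings as analytic stacks}\label{sec:adic}

\subsection{Recollections on analytic stacks}

\begin{non}\label{anstack}
Analytic stacks carry a six-functor formalism $\D$, and $\D^*$ sends colimits to limits;
see \cite[\S6]{RC}, \cite[\S4.2]{ABLRS} and \cite[Theorem 3.4.11]{HM}. Being $!$-able is
stable under composition, base change and disjoint unions in the source, and it is local on
the target. Moreover, $f$ is $!$-able if $fg$ is $!$-able for some $!$-able universal
$\D^*$- and $\D^!$-cover $g$. An \emph{open immersion} is a suave monomorphism.

A map of affine analytic stacks is \emph{proper} if the source has the induced analytic
structure. We call a map $g$ of analytic stacks \emph{affine proper} if it is of this form
locally on the target. Such a map is prim and satisfies $g_!\simeq g_*$. Indeed, for
proper maps of affines this holds by construction, coherently under base change, and one
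passes to the limit over a covering sieve \cite[\S3.1]{RCdR}. If $g$ is affine proper and
$g_*\Oh$ is descendable, then $g$ is an epimorphism. We call such a map a \emph{descendable
cover}.
\end{non}

We will glue by means of the following standard consequence of descent in a topos
\cite[\S\S6.1.3, 6.1.5]{HTT}.

\begin{lem}\label{lem:kan}
Let $\mathcal C$ be a category with pullbacks, and let $\Phi$ be a pullback-preserving
functor from $\mathcal C$ to a topos. Then the colimit-preserving extension of $\Phi$ to
presheaves on $\mathcal C$ preserves pullbacks. A cartesian transformation $\Phi\to\Psi$
between two such functors extends to a cartesian transformation.
\end{lem}

\begin{proof}
As colimits are universal, $\Phi$ preserves fibre products over objects $c\in\mathcal C$.
So for a map $Y\to Z$ of presheaves, the transformation $\Phi(Y\times_Zc)\to\Phi(c)$,
indexed by the maps $c\to Z$, is cartesian. Descent gives
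$\Phi(Y\times_Zc)=\Phi(Y)\times_{\Phi(Z)}\Phi(c)$, and the first claim follows by taking
colimits in $c$. Descent also gives $\Phi(c)=\Phi(Z)\times_{\Psi(Z)}\Psi(c)$ for all
$c\to Z$. This implies the second claim, since the $\Psi(c)$ for $c\to Y$ cover $\Psi(Y)$.
\end{proof}

\subsection{Solid modules over adic rings}

\begin{non}
An \emph{adic ring} is a ring $B$ which is complete for a finitely generated ideal
$J\subset\pi_0B$. Put $B_0=(\pi_0B/J)_{\mathrm{red}}$. For a $B$-module $M$, let $\ul M$ be
the $J$-completion of the discrete condensed module $M$.

Given a ring map $P\to B_0$, let $\Spa(B,P)$ be the affine analytic stack with condensed
ring $\ul B$ whose modules are the solid $\ul B$-modules that are $b$-solid for every
$b\in\pi_0B$ reducing into the image of $P$. We abbreviate $\Spa(B)=\Spa(B,B_0)$.
\end{non}

\begin{non}\label{solid}
We use the following basic facts.
\begin{itemize}
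\item[(a)] $\Spa(B,P)$ only depends on the integral closure of $P$ in $B_0$. Adjoining
finitely many elements to $P$ gives an open immersion. For an adic map $B\to B'$, the map
$\Spa(B',P)\to\Spa(B,P)$ is proper.
\item[(b)] The functor $M\mapsto\ul M$ lands in $\D(\Spa(B,P))$ and is fully faithful on
complete modules. On bounded below modules it commutes with tensor products and adic base
change. In particular, $\Spa$ sends pushouts of pairs $(B,P)$ along adic maps to fibre
products.
\item[(c)] If $f_1,\dots,f_n\in B_0$ generate the unit ideal, then the stacks
$$\Spa\bigl(B[1/f_i]^\wedge,P[f_1/f_i,\dots,f_n/f_i]\bigr)$$
form an open cover of $\Spa(B,P)$.
\item[(d)] An \'etale map $\Spf B'\to\Spf B$ induces a cohomologically \'etale map
$\Spa(B')\to\Spa(B)$. Finite \'etale-covering families go to covers.
\end{itemize}
Statement (a) expresses that the solid elements form an integrally closed subring which
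contains the topologically nilpotent elements; see \cite[\S3]{And} and \cite[\S7]{RC}.
Statement (b) rests on the completeness of solid tensor products of bounded below complete
modules; see \cite[Proposition 2.12.10]{Man} and \cite[Appendix A]{Bos}.

For discrete rings, (c) and (d) are in \cite[Lectures IX--XI]{Cond} and
\cite[\S\S2.9--2.10]{Man}. The general case follows by base change from the underlying
discrete ring of $B$, because pullback along a cohomologically \'etale map preserves
limits, and hence completions. For (d) one first writes $B'$ as the completion of an \'etale
$B$-algebra. Covers remain covers in this step, as $J$ lies in the Jacobson radical.
\end{non}

\begin{lem}\label{lem:dual}
The functor $M\mapsto\ul M$ identifies $\Perf(\Spf B)$ with
$\D(\Spa(B))^{\mathrm{dual}}$.
\end{lem}

\begin{proof}
The category $\D(\Spa(B))$ is generated by the free modules on light profinite sets $K$.
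These are compact, and the unit is one of them. Writing $\ul B$ as a limit of discrete
rings, we see that the dual of the free module on $K$ is $\ul{C(K,\Z)\otimes B}$.

If $N$ is dualizable, then $N^\vee$ is compact. So $N$ lies in the thick subcategory
generated by these duals. By \ref{solid}(b), the objects $N$ and $N^\vee$ and their duality
data therefore come from bounded below complete $B$-modules. Finally, the dualizable
complete modules are the perfect complexes on $\Spf B$, and these are bounded below.
\end{proof}

\section{Charts for the solid syntomification}\label{sec:charts}

\subsection{Recollections on the Nygaard filtration}

\begin{non}
A $p$-complete ring $S$ is \emph{semiperfectoid} if it receives a $\pi_0$-surjection from a
perfectoid ring. Then $S_0=(\pi_0S/p)_{\mathrm{red}}$ is perfect. The completed tensor
product of two semiperfectoid rings over any ring is semiperfectoid. Indeed, if $R$ and
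$R'$ are perfectoid, then $R\,\widehat\otimes_{\Z_p}R'$ is a quotient of the perfectoid
ring $R\,\widehat\otimes_{\Z_p}W(R'^\flat)$.
\end{non}

\begin{non}
Let $R$ be perfectoid with prism $(A,I)$, and let $\xi$ generate $\varphi^{-1}(I)$. We
identify $A/\xi$ with $R$ via $\varphi$. The ideal $J=(p,\xi)$ defines the $(p,I)$-adic
topology. For a $p$-complete $R$-algebra $C$, consider the graded $E_\infty$-ring
$$\Rees(C)=\bigoplus_{n\in\Z}\Fil^n_{\Nyg}\Prism_C\cdot t^{-n},$$
in which $t$ has degree $-1$. Its graded pieces are $J$-complete, and $\Rees(C)/t$ lives in
degrees $\ge0$. We have
$$\Rees(R)=A[u,t]/(ut-\xi),$$
with $u$ in degree $1$. For perfect $\Fp$-algebras we always take $\xi=p$. We write
$\hRees(C)$ for the $J$-completion of the underlying ungraded ring. We extend $\Rees$ to
quasi-compact separated formal schemes over $R$ by Zariski descent.
\end{non}

\begin{non}\label{inputs}
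Apart from definitions, these are our inputs from prismatic cohomology.
\begin{itemize}
\item[(N1)] \emph{De Rham comparison} \cite[\S5.2, Theorem 5.6.2]{BL}. The graded algebra
$\Rees(C)/u$ is naturally the Rees algebra of the Hodge filtration on the $p$-completed
derived de Rham complex of $C/R$. In particular,
$$\Rees(C)/(p,t,u)\simeq\bigoplus_{n\ge0}\bigl(\wedge^nL_{C/R}\bigr)[-n]/p.$$
\item[(N2)] \emph{Charts} \cite[\S5.5]{Bha}, \cite[\S6.11]{GM}. For $S$ semiperfectoid,
$\Rees(S)$ is naturally an animated graded ring, and
$$S^{\Prism}=\Spf\Prism_S,\qquad S^{\Nyg}=\Spf\hRees(S)/\Gm.$$
The stack $S^{\syn}$ is the coequalizer of two affine open immersions
$j_{dR},j_{HT}\colon S^{\Prism}\to S^{\Nyg}$, which are stable under base change in $S$.
On it, $\Oh\{n\}$ has cohomology
$$\fib\bigl(\varphi-\mathrm{can}\colon\Fil^n_{\Nyg}\Prism_S\{n\}\to\Prism_S\{n\}\bigr)
=R\Gamma_{\syn}(\Spf S,\Z_p(n)).$$
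\item[(N3)] \emph{Descent} \cite[\S6.12]{GM}, \cite[\S7.4]{BL}. The functors
$\Perf((-)^{\syn})$ and $R\Gamma_{\syn}(-,\Z_p(n))$ satisfy descent for Zariski and
quasisyntomic covers. Every affine formal scheme has a quasisyntomic cover by a
semiperfectoid one.
\item[(N4)] \emph{Projective bundles} \cite[\S7.5, Lemma 9.1.4]{BL}. There are natural
homomorphisms $c_1\colon\Pic(X)\to H^2_{\syn}(X,\Z_p(1))$. Let $X$ be smooth and projective
over $R$, and trivialize $A\{1\}$, so that Chern classes give classes in $\Rees$. If
$Y\to X$ is a projective bundle of relative dimension $d$, then $\Rees(Y)$ is free over
$\Rees(X)$ on $1,h,\dots,h^d$, where $h=c_1(\Oh_Y(1))$.
\end{itemize}
\end{non}

\subsection{Rees algebras}

\begin{lem}\label{lem:kunneth}
The graded module $\Rees(C)$ is $u$-complete. For maps $C'\leftarrow C\to C''$ of
$p$-complete $R$-algebras, the map
$$\Rees(C')\otimes_{\Rees(C)}\Rees(C'')\to\Rees(C'\,\widehat\otimes_CC'')$$
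is an isomorphism after degreewise $J$-completion.
\end{lem}

\begin{proof}
Consider the graded $\Rees(R)$-modules $M$ such that $M/t$ lives in degrees $\ge0$. They
are stable under colimits and tensor products. In degrees $\le0$, the pieces of such an $M$
are identified by $t$, and $u$ acts as $\xi$. So $M$ is $u$-complete if it is degreewise
$J$-complete. We may therefore check the isomorphism modulo $(u,p)$. By (N1), it becomes the
K\"unneth formula for the Hodge-filtered derived de Rham complex. This holds for coproducts
of polynomial algebras, and hence for all pushouts by passage to sifted colimits.
\end{proof}

\begin{prop}\label{prop:reduction}
For $S$ semiperfectoid, the map $S\to S_0$ induces an isomorphism
$$\hRees(S)_0\simeq\hRees(S_0)_0=S_0[u,t]/(ut).$$
\end{prop}

\begin{proof}
The map is surjective, because its restriction to $\Rees(R)$ is surjective for any
perfectoid $R$ surjecting onto $S$. Both sides are reduced, so it remains to see that it is
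surjective on spectra. By (N2), it suffices that $S_0^{\Nyg}\to S^{\Nyg}$ is surjective on
points with values in an algebraically closed field $k$ of characteristic $p$.

By definition \cite[\S5.3]{Bha}, a $k$-point of $S^{\Nyg}$ is a filtered Cartier--Witt
divisor $M\to W$ over $k$, together with a ring map $S\to R\Gamma(\Spec k,W/M)$. The map
$M\to W$ is an extension of $F_*(M'\to W)$, where $M'\to W$ is a Cartier--Witt divisor, by a
map between two copies of $W[F]$. As $k$ is perfect,
$$R\Gamma(\Spec k,W[F])=\fib(F\colon W(k)\to W(k))=0,$$
and $M'(k)=pW(k)$. Hence $R\Gamma(\Spec k,W/M)\simeq W(k)/p=k$. Every map from $S$ to this
ring factors through $S_0$.
\end{proof}

\begin{lem}\label{lem:etale}
Let $S$ be semiperfectoid and let $\Spf S'\to\Spf S$ be \'etale. Then $S'$ is
semiperfectoid and $\Spf\hRees(S')\to\Spf\hRees(S)$ is \'etale. Open immersions and covering
families are preserved.
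\end{lem}

\begin{proof}
Choose a perfectoid $R$ surjecting onto $S$. \'Etale algebras lift along surjections
\cite[Tag 04D1]{Stacks}, so $S'=S\,\widehat\otimes_RR'$ for a $p$-completely \'etale
$R$-algebra $R'$. Then $R'$ is perfectoid, its prism $A'$ is $J$-completely \'etale over
$A$, and $\Rees(R')=A'\otimes_A\Rees(R)$. Now apply Lemma \ref{lem:kunneth}. The last
assertion can be read off from Proposition \ref{prop:reduction}.
\end{proof}

\begin{prop}\label{prop:descendable}
Let $C=R\langle x\rangle$ and $C'=R\langle x^{1/p^\infty}\rangle$. Then $\cA'=\Rees(C')$ is
a descendable algebra over $\cA=\Rees(C)$.
\end{prop}

\begin{proof}
We work with graded modules. Put $F=\fib(\cA\to\cA')$. We will show that
$\Hom_{\cA}(F\otimes_{\cA}F,\cA)$ is $1$-connective, so that $F\otimes_{\cA}F\to\cA$ is
null. Write $H(-)=\Rees(-)/(p,t,u)$, which we compute by (N1).

Since $L_{C'/R}/p=0$, we have $H(C')=C'/p$. The ring $C''=C'\,\widehat\otimes_CC'$ has
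$L_{C''/R}/p\simeq(C''/p)[1]$. So each piece of $H(C'')$ of degree $n\ge 0$ is a copy of
$C''/p$. Moreover, $C''/p$ is free over $C'/p$ on a basis containing $1$. By Lemma
\ref{lem:kunneth},
$$F\otimes_{\cA}H(C')=\fib\bigl(H(C')\to H(C'')\bigr)$$
is thus a graded free $C'/p$-module shifted by $[-1]$. It follows that
$\Hom_{\cA}(F\otimes_{\cA}F,N)$ is $2$-connective whenever $N$ is a twist of $H(C')$ in the
grading.

Next, $H(C)$ is an extension of $C/p$ in degree $0$ by $(C/p)[-1]$ in degree $1$, and $C/p$
is a direct summand of $H(C')$. So $\Hom_{\cA}(F\otimes_{\cA}F,N)$ is $1$-connective
whenever $N$ is a twist of $H(C)$.

Finally, $\cA$ is $u$-complete, and $\cA/u$ is $p$-complete and vanishes in degrees $\ge2$.
So $\cA$ is $(p,t,u)$-complete. It is therefore the limit of a tower which starts at $0$ and
whose successive fibres are twists of $H(C)$. Applying $\Hom_{\cA}(F\otimes_{\cA}F,-)$ gives
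a tower of $1$-connective spectra with transition maps surjective on $\pi_1$. Its limit is
$1$-connective.
\end{proof}

\subsection{The solid stacks}

\begin{constr}\label{constr}
Let $S$ be semiperfectoid and let $P\to S_0$ be a ring map. Using Proposition
\ref{prop:reduction}, define
$$U(S,P)=\Spa\bigl(\hRees(S),P[u,t]\bigr),\qquad
\wt S=U(S,S_0),\qquad\ol S=U(S,\Fp).$$
Thus $\wt S=\Spa(\hRees(S))$. Every map $S\to S'$ induces a proper map $\ol{S'}\to\ol S$,
whose base change to $U(S,P)$ is $U(S',P)$.

Apply $\Spa$ to the action groupoid $\Spf\hRees(S)\times\Gm^\bullet$, and let
$S^{\Nyg,\square}$ be the colimit. The preimages of $j_{dR}$ and $j_{HT}$ in
$\Spf\hRees(S)$ are affine opens which are $\Gm$-torsors over $\Spf\Prism_S$. By
\ref{solid}(b) and (d), they give two open immersions
$\Spa(\Prism_S)\to S^{\Nyg,\square}$. Let $S^{\ssyn}$ be their coequalizer.

For a formal scheme $X$, take the colimit over all maps $\Spf S\to X$ with $S$
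semiperfectoid. This defines analytic stacks
$$\ol X\longleftarrow\wt X\longrightarrow X^{\ssyn}.$$
\end{constr}

\begin{rem}
This $X^{\ssyn}$ is the stack of \cite{Kip}. There it is defined by the same formula on
semiperfectoid rings, and extended to a colimit-preserving functor on sheaves on these
rings. Every sheaf is the colimit of the representables mapping to it.
\end{rem}

\begin{prop}\label{prop:local}
The functors $X\mapsto\ol X,\wt X,X^{\ssyn}$ preserve fibre products. For a formal scheme
$Y$, the stacks $\wt T$ cover $Y^{\ssyn}$, where $\Spf T\to Y$ runs over the semiperfectoid
points. For any $X\to Y$, writing $X_T=X\times_Y\Spf T$, we have
$$X^{\ssyn}\times_{Y^{\ssyn}}\wt T=\wt{X_T}.$$
\end{prop}

\begin{proof}
The functors $S\mapsto\ol S,\wt S$ preserve fibre products by Lemma \ref{lem:kunneth} and
\ref{solid}(b). A map $S\to S'$ induces cartesian maps between the action groupoids and
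between the coequalizer diagrams. By descent, the epimorphisms $\wt S\to S^{\ssyn}$ thus
form a cartesian transformation. In particular $S\mapsto S^{\ssyn}$ preserves fibre
products as well. Now apply Lemma \ref{lem:kan}.
\end{proof}

\begin{non}
A \emph{root cover} $V_\infty\to V$ is a base change of
$$\Spf\Z_p\langle x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}\rangle\to\A^n.$$
If $T$ is semiperfectoid and $V$ is closed in $\A^n_T$, then the root cover for the
coordinates is semiperfectoid. A root cover $\Spf S'$ of a semiperfectoid $\Spf S$ is
semiperfectoid, and $S'_0=S_0$.
\end{non}

Descendability is not a local property on a stack, so it matters that the next statement
holds on all of $\ol V$.

\begin{cor}\label{cor:root}
Let $V$ be an affine formal scheme over a perfectoid ring $R$, and let
$g\colon V_\infty\to V$ be a root cover. Then $\ol g$ is a descendable cover, and
$\hRees(V_\infty)$ is descendable in complete $\hRees(V)$-modules.
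\end{cor}

\begin{proof}
The map $\ol g$ is affine proper, since over a chart $\ol S$ it is $\ol{S'}\to\ol S$ for a
root cover $S'$. By taking tensor products we may assume that $g$ extracts the roots of a
single function $V\to\A^1_R$. The second claim is then a base change of Proposition
\ref{prop:descendable}, by Lemma \ref{lem:kunneth}.

For the first claim, consider the $\cA$-modules $M$ such that the $J$-completion of
$M\otimes_{\cA}\Rees(S)$ is bounded below for all semiperfectoid $\Spf S\to V$. By
\ref{solid}(b), the rule
$$M\mapsto\bigl(\ul{M\otimes_{\cA}\Rees(S)}\bigr)_S\in\lim_S\D(\ol S)=\D(\ol V)$$
is an exact symmetric monoidal functor on these modules. By Lemma \ref{lem:kunneth}, it is
defined on $\cA'$ and sends it to $\ol g_*\Oh$.
\end{proof}

\subsection{The valuative criterion}

\begin{thm}\label{thm:valuative}
If $X\to Y$ is a root cover or a proper morphism, then the map
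$$j\colon\wt X\to\ol X\times_{\ol Y}\wt Y$$
is an isomorphism.
\end{thm}

\begin{proof}
By Proposition \ref{prop:local} we may assume $Y=\Spf T$ with $T$ semiperfectoid. For a
root cover or a closed immersion, $X=\Spf S$ is semiperfectoid and $T_0\to S_0$ is
surjective. Then $j\colon U(S,S_0)\to U(S,T_0)$ is an isomorphism.

Now let $X$ be proper over $T$. The diagonal of $j$ is the map
$$\wt X\to\ol X\times_{\ol{X\times_TX}}\wt{X\times_TX}.$$
It is an isomorphism by the case of closed immersions. So $j$ is a monomorphism, and it
remains to show that it is an epimorphism. Its target is covered by the stacks $U(S,T_0)$
for semiperfectoid $x\colon\Spf S\to X$. We will lift each of these to $\wt X$ after passing
to a cover.

Let $\Sigma$ be Huber's space of valuations on the discrete ring $S_0$ which are $\le1$ on
$T_0$. Consider affine opens $V\subset X$ equipped with a closed immersion
$(a_1,\dots,a_n)\colon V\to\A^n_T$. Let $\Sigma_V\subset\Sigma$ be the set of valuations $v$
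whose support lies in $x^{-1}(V)$ and which satisfy $v(a_k)\le1$ for all $k$. It is open:
over a principal open of $\Spec S_0$ inside $x^{-1}(V)$ we can write $a_k=b_k/b$, and the
condition reads $v(b_k)\le v(b)\ne0$.

The sets $\Sigma_V$ cover $\Sigma$. Indeed, by the valuative criterion for the reduced
special fibre of $X$, the map $x$ extends to the valuation ring of any $v\in\Sigma$. We take
a $V$ which contains the image of the closed point.

By \cite[Lemma 2.6]{Hub94}, there are $f_1,\dots,f_m\in S_0$ generating the unit ideal such
that each rational subset $\{v: v(f_l)\le v(f_i)\text{ for all }l\}$ lies in some
$\Sigma_V$. Put $S_i=S[1/f_i]^\wedge$, and let $P_i$ be the integral closure of
$T_0[f_1/f_i,\dots,f_m/f_i]$ in $S_0[1/f_i]$. By \ref{solid}(c) and Lemma \ref{lem:etale},
the stacks $U(S_i,P_i)$ cover $U(S,T_0)$.

Fix $i$ and a corresponding $V$. Looking at trivial valuations shows that $\Spf S_i$ maps
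into $V$. Moreover the $a_k$ lie in $P_i$, since $P_i$ consists of the elements which are
$\le1$ on the rational subset \cite[Lemma 3.3]{Hub93}. Let $V_\infty=\Spf C$ be the root
cover for $a_1,\dots,a_n$, and let $\Spf S_i'$ be its pullback to $\Spf S_i$. By Corollary
\ref{cor:root}, $U(S_i',P_i)\to U(S_i,P_i)$ is an epimorphism. The ring $C_0$ is integral
over $T_0[a_1,\dots,a_n]$, so its image in $(S_i')_0=(S_i)_0$ lies in $P_i$. This gives the
required lift
\[U(S_i',P_i)\to U(C,C_0)=\wt{V_\infty}\to\wt X.\qedhere\]
\end{proof}

\section{The six functors on solid F-gauges}\label{sec:main}

\subsection{The geometric properties}

Assertions (A)--(D) are proved on charts. By Proposition \ref{prop:local}, a property of
$f^{\ssyn}$ which is local on the target may be checked on the maps $\wt X\to\wt T$, where
$f\colon X\to\Spf T$ has semiperfectoid target.

\begin{proof}[Proof of Theorem A (B) and (D)]
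An \'etale cover of $\Spf T$ is refined by a finite family of affines. By Lemma
\ref{lem:etale} and \ref{solid}(d), it therefore gives a cover of $\wt T$. So $\wt{(-)}$ and
$(-)^{\ssyn}$ send \'etale covers to covers. The same two statements show that affine
\'etale maps to $\Spf T$ give suave maps to $\wt T$.

Let $X\subset\Spf T$ be open, with an affine open cover $\{X_i\}$. Each $\wt{X_i}\to\wt X$
is a base change of the open immersion $\wt{X_i}\to\wt T$. So these maps form an open cover,
and the monomorphism $\wt X\to\wt T$ is $!$-able and suave by \ref{anstack} and
\ref{formal}. Thus all open immersions go to open immersions.

If $X\to\Spf T$ is \'etale, an affine open cover of $X$ now shows in the same way that
$\wt X\to\wt T$ is $!$-able and suave. Its diagonal is an open immersion, which proves (B).
The descent statements in (D) follow from \ref{formal}(c).
\end{proof}

\begin{proof}[Proof of Theorem A (A)]
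By (D) we may work Zariski locally on the source. So consider a closed $V\subset\A^n_T$,
and let $V_\infty=\Spf C$ be the root cover for the coordinates. By Theorem
\ref{thm:valuative} and Corollary \ref{cor:root}, $\wt{V_\infty}\to\wt V$ is a descendable
cover. So it suffices that $\wt{V_\infty}\to\wt T$ is $!$-able. This map factors as
$$U(C,C_0)\to U(C,T_0)\to U(T,T_0).$$
The second map is proper. The first is an open immersion by \ref{solid}(a), because $C_0$ is
integral over $T_0[x_1,\dots,x_n]$.
\end{proof}

\begin{non}
The functor $(-)^{\ssyn}$ to analytic stacks over $\Z_p^{\ssyn}$ preserves finite limits,
and it sends maps locally of finite type to $!$-able maps. Composing it with $\D$ gives the
six-functor formalism $\FG$. Suaveness and primness of a map only involve its fibre powers,
so they mean the same for $f$ and for $f^{\ssyn}$.
\end{non}

\begin{proof}[Proof of Theorem A (C)]
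By Theorem \ref{thm:valuative}, closed immersions go to affine proper maps. Let $f$ be
proper. Then $\Delta_f$ and its own diagonal are closed immersions. By \ref{anstack},
$\Delta_f$ is prim and $\delta_{\Delta_f}\simeq\Oh$. It remains to show that $f$ is prim, and
for this we may assume $f\colon X\to\Spf T$.

Choose a finite open cover $j_i\colon V_i\to X$ with each $V_i$ closed in an affine space
over $T$. Let $\Spf C_i\to V_i$ be the root covers for the coordinates. We claim that
$$g\colon\coprod_i\ol{C_i}\to\ol X$$
is a descendable cover. As $X$ is separated, the $j_i$ are affine. So the $\ol{j_i}$, and
hence $g$, are affine proper. We have
$$\bigotimes_i\fib\bigl(\Oh\to(\ol{j_i})_*\Oh\bigr)=0.$$
Indeed, on a chart $\ol S$ this follows from \ref{solid}(b), because the $V_i$ induce an
affine open cover of $\Spf\hRees(S)$. So $\Oh$ lies in the thick subcategory generated by
modules over the algebras $(\ol{j_i})_*\Oh$. Pushing forward Corollary \ref{cor:root} along
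$\ol{j_i}$ shows that these algebras lie in the thick tensor ideal generated by $g_*\Oh$.
This proves the claim.

Now base change along $\wt T\to\ol T$. By Theorem \ref{thm:valuative}, we obtain a
descendable cover $\coprod_iU(C_i,T_0)\to\wt X$. Its composite with $\wt X\to\wt T$ is a
proper map of affines. Hence $\wt X\to\wt T$ is prim by \ref{formal}(c).
\end{proof}

\begin{proof}[Proof of Theorem A (G)]
For $S$ semiperfectoid, $S^{\ssyn}$ is built from stacks $\Spa(B)$ by the same colimits
which build $S^{\syn}$ from the $\Spf B$. Passing to dualizable objects commutes with limits
of symmetric monoidal categories. So Lemma \ref{lem:dual} gives
$$\FG(X)^{\mathrm{dual}}\simeq\lim_{\Spf S\to X}\Perf(S^{\syn}).$$
By (N3), the semiperfectoid formal schemes form a basis, stable under products over
affines, of a topology for which $\Perf((-)^{\syn})$ is a sheaf. So the right-hand side is
$\Perf(X^{\syn})$. In particular we obtain the line bundles $\Oh\{n\}$ on $X^{\ssyn}$. In
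the same way, (N2) and (N3) give
\[\Hom(\Oh,\Oh\{n\})\simeq\lim_{\Spf S\to X}R\Gamma_{\syn}(\Spf S,\Z_p(n))
\simeq R\Gamma_{\syn}(X,\Z_p(n)).\qedhere\]
\end{proof}

\subsection{The orientation}

We have established (H1) of \ref{hypotheses}. Put $\one(1)=\Oh\{1\}[2]$. By (G), the
syntomic Chern classes give natural homomorphisms
$c_1\colon\Pic(X)\to\pi_0\Hom(\one,\one(1))$. To check (H2) and (H3), we compute
pushforwards on charts.

\begin{lem}\label{lem:push}
Let $T$ be semiperfectoid, and let $f\colon X\to\Spf T$ be separated and of finite type.
Then the natural map of algebras
$$\ul{\Rees(X)}\longrightarrow\lim_{\Spf S\to X}\ul{\Rees(S)}=\wt f_*\Oh$$
is an isomorphism in $\D(\wt T)$.
\end{lem}

\begin{proof}
Both sides satisfy descent for finite open covers, so we may take $X$ closed in $\A^n_T$.
Let $\Spf C^\bullet$ be the \v{C}ech nerve of its root cover. Its terms are semiperfectoid,
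and $\wt f_*\Oh=\operatorname{Tot}\ul{\Rees(C^\bullet)}$. By Corollary \ref{cor:root}, Lemma
\ref{lem:kunneth} and \ref{descendable}, the Tot-tower of $\hRees(C^\bullet)$ is
pro-constant with value $\hRees(X)$. Its limit is therefore preserved by the exact functor
$M\mapsto\ul M$.
\end{proof}

From now on, let $R$ be the perfectoid ring $\Z_p[p^{1/p^\infty}]^\wedge$. It is a root
cover of $\Z_p$. By Proposition \ref{prop:local} and Corollary \ref{cor:root}, the map
$\wt{X_R}\to X^{\ssyn}$ is an epimorphism for every $X$. So isomorphisms can be checked
after pullback to $\wt{X_R}$.

\begin{prop}\label{prop:pbf}
The formalism $\FG$ satisfies \textup{(H2)}.
\end{prop}

\begin{proof}
Pull the map in (H2) back to $\wt R$. By (C) and Lemma \ref{lem:push}, its target becomes
$\ul{\Rees(\PP^d_R)}$. On each chart $\wt S$, the class $h$ restricts to its image in
$\Fil^1_{\Nyg}\Prism_S\{1\}[2]$. So our map is obtained by applying $M\mapsto\ul M$ to the
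isomorphism of (N4).
\end{proof}

\begin{prop}\label{prop:blowup}
The formalism $\FG$ satisfies \textup{(H3)}.
\end{prop}

\begin{proof}
Let $\Spf T\to\A^2_R$ be semiperfectoid, and let $y\colon Y\to\A^2_R$ be a corner of the
blow-up square. By base change and Lemmas \ref{lem:push} and \ref{lem:kunneth}, the pullback
of $y_*\Oh$ to $\wt T$ is
$$\ul{\Rees(Y_T)}=\ul{\Rees(Y)\otimes_{\Rees(\A^2_R)}\Rees(T)}.$$
It therefore suffices that $\Rees$ sends the blow-up square of $\A^2_R$ to a cartesian
square. We check this by the usual compactification argument (compare \cite{AHI,Kip}). By
Mayer--Vietoris for $\PP^2=\A^2\cup(\PP^2\smallsetminus\{0\})$, we may replace $\A^2$ by
$\PP^2$.

Let $Q\to\PP^2_R$ be the blow-up and $E$ the exceptional curve. Projection from the origin
makes $Q$ a $\PP^1$-bundle over $\PP^1_R$, with section $E$. Let $h$ and $h'$ be the
pullbacks to $Q$ of the hyperplane classes of $\PP^2$ and $\PP^1$. By (N4), $\Rees(Q)$ is
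free over $\Rees(R)$ on $1,h,h',hh'$, and $\Rees(\PP^2_R)$ is free on $1,h,h^2$.

The class $h$ vanishes on the preimage of $\A^2$, and $h-h'=c_1(\Oh_Q(E))$ vanishes on the
complement of $E$. These two opens cover $Q$, so $h^2=hh'$. Hence the cofibre of
$\Rees(\PP^2_R)\to\Rees(Q)$ is free on $h'$. By (N4) for $E\simeq\PP^1_R$, it maps
isomorphically to the cofibre of $\Rees(R)\to\Rees(E)$.
\end{proof}

\begin{proof}[Proof of Theorem A (E) and (F)]
Assertion (E) is the base change to $X$ of the case $d=1$ of Proposition \ref{prop:pbf}. All
hypotheses of \ref{hypotheses} now hold, so (F) follows from Proposition \ref{prop:smooth}
and Theorem \ref{thm:duality}.
\end{proof}

\end{document}
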